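\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ob}{\mathfrak{o}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A converse to the vanishing theorems for circle actions]
{A converse to the vanishing theorems\\ for circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
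Let $N$ be a closed oriented manifold of dimension at least four. We determine
when $N$ receives a map of positive degree, preserving the stable tangent
bundle, from a connected manifold with an effective circle action that has a
fixed point. If the universal cover of $N$ is spin, this happens exactly when
the higher $\Ah$-genera of $N$ vanish. Otherwise it happens exactly when $N$ is
rationally inessential. The same criterion describes the rational bordism
classes of such actions for every tangential structure and every fundamental
group. Thus the theorems of Atiyah--Hirzebruch and Browder--Hsiang, extended to
manifolds with spin universal cover, account for all characteristic numbers
that these actions force to vanish.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to find every rational characteristic number that a circle action
with a fixed point forces to vanish. We allow an arbitrary fundamental group
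and an arbitrary structure on the tangent bundle, so these numbers include the
indices of Dirac operators twisted by any bundle that belongs to the structure.
We construct circle manifolds from prescribed neighborhoods of their singular
sets, and we use the equivariant homology of a loop space to fill in the free
part.

We first fix notation. Section \ref{content} gives the main result and the plan
of its proof.

\subsection{Tangential structures and higher $\Ah$-genera}

Homology and cohomology have rational coefficients unless others are shown.
Manifolds are smooth and oriented, actions are smooth, and spaces have the
homotopy type of CW complexes.

Let $B$ be a connected space with a fibration $B\to BSO$. A
\emph{$B$-manifold} is a manifold $M$ with a lift $M\to B$ of the classifying
map of its stable tangent bundle. We write $\Omega_d(B)$ for the bordism group
of closed $d$-dimensional $B$-manifolds, \emph{tensored with $\Q$}. By the
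theorems of Thom and Serre, the fundamental class gives an isomorphism
\[
\Omega_d(B)\cong H_d(B),
\]
and the same holds for relative groups. We identify the two sides. Examples of
$B$ are $B\Spin$, its higher connected covers, and their products with any
space. One may also take $B$ to be a closed manifold $N$ with its tangent
bundle. A $B$-structure on $M$ is then a \emph{normal map}, that is, a map
$f:M\to N$ with an oriented stable isomorphism $TM\cong f^*TN$.

We call $\beta\in\Omega_d(B)$ \emph{realizable} if a positive multiple of
$\beta$ is represented by a closed connected $B$-manifold that has an effective
circle action with a fixed point. The action is not required to preserve the
$B$-structure.

Let $\pi=\pi_1(B)$, and let $\kappa:B\to B\pi$ classify the universal cover. We
call $B$ \emph{almost spin} if $w_2$ vanishes on $\pi_2(B)$, or equivalently on
the universal cover. With $\Ah\in H^*(B)$ denoting the total $\Ah$-class, put
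\begin{equation}\label{obstruction}
\ob(\beta)=
\begin{cases}
\kappa_*(\Ah\cap\beta)\in H_*(B\pi) & \text{if $B$ is almost spin,}\\
\kappa_*\beta\in H_d(B\pi) & \text{otherwise.}
\end{cases}
\end{equation}
In the first case the components of $\ob(\beta)$ are the \emph{higher
$\Ah$-genera} of $\beta$.

\subsection{Content of the paper: which indices must vanish}\label{content}

Witten \cite{Wit} proved the Atiyah--Hirzebruch vanishing theorem by adding to
the Dirac operator a large multiple of Clifford multiplication by the Killing
field. Prokhorenkov and Richardson \cite{PR} developed this deformation into a
formula for equivariant index multiplicities in terms of data at isolated zeros,
and they derived identities among those data. One would like to know whether
identities of this kind make further indices vanish when the manifold has more
structure. Our main result, the Realization Theorem (Theorem \ref{main}),
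settles this for all structures at once:
\begin{quote}
\emph{For every $B$ and every $d\ge4$, a class $\beta\in\Omega_d(B)$ is
realizable if and only if $\ob(\beta)=0$.}
\end{quote}
Necessity follows from known theorems. Sufficiency is the new part. For
instance, every closed simply connected manifold of dimension at least four,
unless it is spin with $\Ah\neq0$, is the target of a normal map of positive
degree from a circle manifold.

In Section \ref{freeSection} we study free actions on $B$-manifolds. Passing to
double covers of the orbits splits their relative bordism groups into
eigenspaces. We show that one eigenspace is a copy of an ordinary relative
bordism group (Theorem \ref{transfer}).

In Section \ref{localizationSection} we consider stably parallelizable
neighborhoods of singular sets, which we call framed pieces. They carry
$B$-structures for every $B$. The localization formula tells us when the
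boundary of a framed piece lies in the distinguished eigenspace.

In Section \ref{piecesSection} we construct enough framed pieces with this
property (Theorem \ref{represent}). One family, built from $\C P^3$-bundles,
reduces the problem to the elliptic genus. A second family, with semifree
actions, leaves only the $\Ah$-genus.

We glue the pieces together in Section \ref{mainSection} and give applications
in Section \ref{ExampleSection}. Two elementary lemmas are proved in the
Appendix.

\subsection{Historical Comments}

Atiyah and Hirzebruch \cite{AH} proved that $\Ah$ vanishes on a connected spin
manifold with a nontrivial circle action. They also proved the rational converse
in spin bordism, which is the case $B=B\Spin$ of our theorem. Browder and Hsiang
\cite{BH} extended the vanishing to the higher $\Ah$-genera. The study of spin
bordism classes of circle manifolds by Landweber and Stong \cite{LS} and Borsari
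\cite{Bor} led to Ochanine's elliptic genera \cite{Och}. Their rigidity was
proved by Taubes and by Bott and Taubes \cite{BT}, and Wiemeler \cite{Wie3}
extended it to manifolds with spin universal cover.

Further vanishing theorems hold under further hypotheses. The Witten genus of a
string manifold vanishes if the circle acts nontrivially and $b_2=0$ (Liu
\cite{Liu}), if a torus of rank greater than $b_2$ acts effectively (Wiemeler
\cite{Wie1}), or if $S^3$ acts nontrivially. The last result is due to Dessai
\cite{Des}, who also proved its rational converse in string bordism. These
converses rest on explicit generators of the bordism ring. No such generators
are available for a general $B$.

We borrow several ideas. The eigenspaces of power maps on free loop spaces were
studied by Burghelea, Fiedorowicz and Gajda \cite{BFG}, and Theorem
\ref{transfer} is a fiberwise consequence of a theorem of Goodwillie \cite{Goo}.
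Lemma \ref{boundary} is a form of Kalkman's residue formula \cite{Kal}. That
$\C P^3$-bundles characterize elliptic genera goes back to Ochanine; see
\cite{Och,HBJ}. The space $C$ in Section \ref{mainSection} is the tangential
version of Kreck's normal $1$-type \cite{Kre}.

\section{Free Actions and Loop Spaces}\label{freeSection}

Let $B\to C$ be a fibration, where $C$ is connected and is equipped with a map
to $BSO$. Let $L$ be the space of loops $S^1\to B$ that lie in a single fiber.
The circle acts on $L$ by rotating loops. Put
\[
\cN_B=ES^1\times_{S^1}L,\qquad \cN_C=C\times BS^1,
\]
and let $u$ be the Euler class of the universal circle bundle. There are maps
$\cN_B\to\cN_C\to BSO$. Relative groups are formed with mapping cylinders.

Up to homotopy, a map $Q\to\cN_B$ consists of a principal circle bundle
$P\to Q$, a map $Q\to C$, and a lift of $P\to C$ to $B$. The bundle $TP$ is
stably the pullback of $TQ$. An $\cN_B$-manifold $Q$ is therefore the orbit space
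of a free action on a $B$-manifold $P$. The rule $[Q]\mapsto[P]$ defines maps
\[
\tau:H_{k-1}(\cN_B)\to H_k(B),\qquad
\tau:H_{k-1}(\cN_C,\cN_B)\to H_k(C,B),
\]
which commute with boundary maps up to sign. In homological terms, $\tau$ is the
Gysin transfer followed by the evaluation $L\to B$ at $1\in S^1$.

Define $s:L\to L$ by $(s\gamma)(z)=\gamma(z^2)$. Let $L'$ be the space $L$ on
which $z$ acts as $z^2$ did before. Then $s:L'\to L$ is equivariant. Squaring in
the group gives a map $\rho:ES^1\times_{S^1}L'\to\cN_B$ with homotopy fiber
$B\Z_2$, so $\rho_*$ is an isomorphism. We obtain an operator
\[
\psi=s_*\rho_*^{-1}
\]
on $H_*(\cN_B)$, on $H_*(\cN_C)$, and on $H_*(\cN_C,\cN_B)$. It has the
following description. A nonzero multiple of any class is represented by some
$P\to Q$ that has a fiberwise double cover $P'\to P$, and $\psi$ replaces $P$ by
$P'$ with the pulled back structure.

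We say that an operator \emph{has levels} if it is annihilated by a polynomial
whose roots are integral powers of $2$. Its generalized eigenspace for $2^w$ is
the part of \emph{level} $w$, marked by a superscript $(w)$. An operator with
levels is invertible. Having levels passes to subquotients and extensions, and
taking the part of a given level is exact.

\begin{lemma}\label{loops}
Suppose that the fiber $F$ of $B\to C$ is simply connected. Then $s_*$ has
levels on $H_k(C,L)$, none of them negative, and evaluation induces an
isomorphism $H_k(C,L)^{(0)}\cong H_k(C,B)$.
\end{lemma}

\begin{proof}
Evaluation $L\to B$ is a fibration with connected fiber $\Omega F$. The map $s$
preserves each fiber and restricts there to the $H$-space squaring map. By the
Milnor--Moore theorem \cite{MM}, $H_*(\Omega F)$ is the enveloping algebra of its
primitives. Squaring acts by $2^w$ on symmetrized products of $w$ primitives, so
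it has levels between $1$ and $j$ on $H_j(\Omega F)$ for $j>0$. The Serre
spectral sequence shows that $H_k(L)$ has nonnegative levels and that
$H_k(L)^{(0)}\cong H_k(B)$. Since $s$ is the identity on $C$, the lemma follows
from the exact sequence of the pair.
\end{proof}

\begin{theorem}[Transfer Theorem]\label{transfer}
Suppose that the fiber $F$ of $B\to C$ is simply connected. Then $\psi$ has
levels on each group $H_k(\cN_C,\cN_B)$, and
\[
\tau:H_{k-1}(\cN_C,\cN_B)^{(1)}\longrightarrow H_k(C,B)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Write $E_k=H_k(\cN_C,\cN_B)$ and consider the Gysin sequence
\[
\cdots\to H_k(C,L)\xrightarrow{\ q\ }E_k\xrightarrow{\ \cap u\ }E_{k-2}
\xrightarrow{\ t\ }H_{k-1}(C,L)\to\cdots .
\]
The map $\rho$ pulls $u$ back to $2u$, and it is covered by a map of circle
bundles of degree two on the fibers. Hence
\[
\psi q=qs_*,\qquad \psi(c\cap u)=2(\psi c)\cap u,\qquad t\psi=2s_*t .
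\]
By Lemma \ref{loops} and induction on $k$, the operator $\psi$ has levels on
$E_k$. For each $w$ we get an exact sequence
\begin{equation}\label{gysin}
\cdots\to H_k(C,L)^{(w)}\to E_k^{(w)}\to E_{k-2}^{(w+1)}\to
H_{k-1}(C,L)^{(w)}\to E_{k-1}^{(w)}\to\cdots .
\end{equation}

We claim that $E^{(0)}_*=0$. Suppose first that $C$ is a point and that $F$ is a
finite complex. For $w<0$, Lemma \ref{loops} and (\ref{gysin}) show that
$\cap u:E_k^{(w)}\to E_{k-2}^{(w+1)}$ is onto. So each element of $E_*^{(0)}$
lies in the image of $\cap u^j$ for every $j$. Goodwillie's theorem \cite{Goo}
states that, for a simply connected finite complex $F$, the map
$ES^1\times_{S^1}LF\to BS^1$ is an isomorphism on rational cohomology after $u$
is inverted. Every class in $H^*(\cN_C,\cN_B)$ is therefore killed by a power of
$u$. It pairs to zero with $E^{(0)}_*$, and so $E^{(0)}_*=0$.

An arbitrary simply connected $F$ is, up to homotopy, a directed union of finite
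simply connected subcomplexes, and homology commutes with this union. This
proves the claim when $C$ is a point. For general $C$, the maps $s$ and $\rho$
are fiber maps over $C$. Thus $\psi$ acts on the Serre spectral sequence
\[
H_i\bigl(C;H_j(BS^1,ES^1\times_{S^1}LF)\bigr)\Longrightarrow E_{i+j},
\]
with local coefficients. The coefficients have no part of level zero, and the
claim follows.

Now (\ref{gysin}) with $w=0$ shows that $t:E^{(1)}_{k-1}\to H_k(C,L)^{(0)}$ is an
isomorphism. Lemma \ref{loops} completes the proof.
\end{proof}

\section{Localization on Framed Pieces}\label{localizationSection}

\begin{definition}
A \emph{framed piece} is a compact manifold $D$ of dimension $2n$ with a circle
action and a trivialization of its stable tangent bundle. We require that the
action be free on $\partial D$, and that each component of $D$ have a fixed point
and nonempty boundary. The trivialization need not be invariant. The piece is
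\emph{even} if the sum of the weights at each fixed point is even.
\end{definition}

Apply the construction of Section \ref{freeSection} to the path fibration
$ESO\to BSO$, and call the resulting space $\cN_0$. Here $L\simeq\Omega SO$, so
$\cN_0$ has two components. The component $\cN_0^{\ev}$ containing the constant
loops is equivalent to the space obtained from $E\Spin\to B\Spin$.

The equivariant tangent bundle and the trivialization of a framed piece define a
map $ES^1\times_{S^1}D\to\cN_0$. In particular $\partial D/S^1$ is an
$\cN_0$-manifold. At a fixed point, the corresponding loop in $SO$ is the
isotropy representation. An even piece therefore maps to $\cN_0^{\ev}$, and the
orbit space of its free part has a spin structure compatible with the
trivialization.

Let $P_j=\sum y_i^{2j}\in H^{4j}(BSO)$, where $\pm y_i$ are the formal Chern
roots of the complexified universal bundle. We assign $P_j$ the \emph{degree}
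$2j$. For $I=(i_1\le\dots\le i_\ell)$, possibly empty, put
\[
P_I=P_{i_1}\cdots P_{i_\ell},\qquad |I|=2(i_1+\dots+i_\ell),\qquad \ell(I)=\ell .
\]
The vector bundle on $\cN_0$ is trivialized over the universal circle bundle. So
$P_j$ lifts to the cohomology of the disc bundle relative to its boundary. The
Thom isomorphism turns this lift into a class
\[
x_j\in H^{4j-2}(\cN_0),\qquad u\,x_j=P_j .
\]

\begin{lemma}\label{cohomology}
We have $H^*(\cN_0^{\ev})=\Q[u,x_1,x_2,\dots]$. The operator $\psi$ maps
$H_*(\cN_0)$ into $H_*(\cN_0^{\ev})$, and
\begin{equation}\label{scaling}
\langle u^ax_I,\psi v\rangle=2^{\ell(I)-a}\langle u^ax_I,v\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The space $\cN_0^{\ev}$ fibers over $BS^1$ with fiber $\Omega\Spin$. Its rational
homotopy is concentrated in even degrees, so its cohomology is a polynomial ring
on any set of classes dual to the homotopy. The class $u$ detects
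$\pi_2(BS^1)$. The value of $x_j$ on an element of
$\pi_{4j-2}(\Omega\Spin)=\pi_{4j-1}(\Spin)$ is, up to sign, the value of $P_j$ on
the bundle over $S^{4j}$ with this clutching function. It is nonzero on elements
of infinite order. This proves the first statement.

The square of any loop in $SO$ is null-homotopic, which gives the second. A
fiberwise double cover $P'\to P$ halves the Euler class. It extends to a map of
disc bundles that pulls the Thom class back to twice the Thom class, so it
doubles each $x_j$. This gives (\ref{scaling}).
\end{proof}

The monomial $u^ax_I$ lies in $H^{2n-2}$ when $a=n-1-|I|+\ell(I)$. In that case
\begin{equation}\label{levelformula}
\ell(I)-a=|I|-n+1 .
\end{equation}
The condition $a\ge0$ leads us to the finite-dimensional space
\[
\cP_n=\operatorname{span}\{P_I:\ |I|-\ell(I)\le n-1\}.
\]
For a framed piece $D$ of dimension $2n$ and a polynomial $\alpha$ in the $P_j$,
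put
\[
\lambda_D(\alpha)=\sum_{F}\int_F\frac{\alpha(TD)}{e(\nu_F)}\,\bigg|_{u=1}.
\]
The sum runs over the fixed components, and the characteristic classes are
equivariant.

\begin{lemma}\label{boundary}
If $u^ax_I\in H^{2n-2}(\cN_0)$, then
$\langle u^ax_I,[\partial D/S^1]\rangle=\pm\lambda_D(P_I)$. The sign depends only
on orientation conventions.
\end{lemma}

\begin{proof}
Let $\theta\in H^{2n-2}_{S^1}(D)$ be the pullback of $u^ax_I$, and let
$Q=\partial D/S^1$. Close up $D$ by attaching the disc bundle of
$\partial D\to Q$. This creates one more fixed manifold $Q$, of codimension two.
Since $\theta|_{\partial D}$ comes from $H^{2n-2}(Q)$, the class $\theta$ extends
over the disc bundle. Its integral over the closed manifold vanishes for reasons
of degree. The localization formula \cite{AB,BV} gives
\[
0=\sum_F\int_F\frac{\theta}{e(\nu_F)}\pm\frac1u\int_Q\theta .
\]
Finally, $u$ is not a zero divisor in $H^*_{S^1}(F)$, so
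$\theta|_F=u^{a-\ell(I)}P_I(TD)|_F$.
\end{proof}

Let $\Omega=\Omega_*(BSO)=\Omega_*(B\Spin)$ be the rational bordism ring, and
give $\Omega_{2n}$ the degree $n$. For $\omega\in\Omega_{2n}$, let
$\langle\alpha,\omega\rangle$ be the Pontryagin number defined by the part of
$\alpha$ of degree $n$. We extend $\lambda_D$ linearly to rational combinations
of pieces. Reversing the orientation changes its sign.

\begin{definition}
A rational combination $D$ of framed pieces of dimension $2n$ \emph{represents}
$\omega\in\Omega_{2n}$ if $\lambda_D(\alpha)=\langle\alpha,\omega\rangle$ for all
$\alpha\in\cP_n$.
\end{definition}

This requires $\lambda_D(P_I)$ to vanish for certain $I$ with $|I|>n$, as well as
for all $I$ with $|I|<n$. The fixed set of a closed circle manifold usually
satisfies only the second condition.

\begin{proposition}\label{closing}
Suppose that $D$ represents $\omega$. After $D$ and $\omega$ are multiplied by a
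positive integer, there is a compact manifold $W$ with a free circle action such
that $\partial W=\partial D$ and $[D\cup-W]=\omega$. The class
\[
v=[W/S^1]\in H_{2n-1}(BSO\times BS^1,\cN_0)
\]
satisfies $(\psi-2)\psi v=0$. If $D$ is even, the same holds with $B\Spin$ and
$\cN_0^{\ev}$ in place of $BSO$ and $\cN_0$.
\end{proposition}

\begin{proof}
Let $v_0=[\partial D/S^1]\in H_{2n-2}(\cN_0)$. The group
$H^{2n-2}(BSO\times BS^1)$ is spanned by the classes $u^aP_I=u^{a+\ell(I)}x_I$
with $a+|I|=n-1$. They vanish on $v_0$ by Lemma \ref{boundary}, because $|I|<n$.
So a multiple of $v_0$ bounds over $BSO\times BS^1$, and this gives $W$. Each
$P_I$ with $|I|=n$ belongs to $\cP_n$. The localization formula therefore shows
that $D\cup-W$ has the Pontryagin numbers of $\omega$.

By Lemma \ref{boundary} and (\ref{levelformula}), the number
$\langle u^ax_I,v_0\rangle$ vanishes unless $\ell(I)-a=1$. Lemma
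\ref{cohomology} now gives $\psi^2v_0=2\psi v_0$. The boundary map, which sends
$v$ to $v_0$, is injective because $BSO\times BS^1$ has no homology in odd
degrees. Hence $(\psi-2)\psi v=0$. The proof for even pieces is the same.
\end{proof}

\section{Analysis of the Local Contributions}\label{piecesSection}

In this section $n$ is even and positive. We identify $\Omega$ with
$\Q[t_1,t_2,\dots]$, where $\deg t_j=2j$, by the ring isomorphism
$\omega\mapsto\langle\exp(\sum t_jP_j),\omega\rangle$. Then
\begin{equation}\label{pairing}
\langle\alpha,h\rangle=h(\partial/\partial P_1,\partial/\partial P_2,\dots)\,
\alpha\,\big|_{P=0}\qquad(h\in\Omega),
\end{equation}
and we regard $\alpha$ as a linear form on $\Omega$. Put
$g(x)=x^{-1}\exp(\sum t_jx^{2j})$ and
\[
\Phi_D=\sum_F\int_F\ \prod_i y_ig(y_i)\prod_k g(z_k+w_ku)\ \in\Omega((u)).
\]
Here $\pm y_i$ are the roots of $TF\otimes\C$, and $z_k$ and $w_k$ are the Chern
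roots and weights of $\nu_F$. The coefficient of $u^{m-n}$ has degree $m$. The
number $\lambda_D(\alpha)$ is the sum of the values of $\alpha$ on the
coefficients of $\Phi_D$, and only finitely many of these values are nonzero.

Let $\Lambda=\Q[\delta,\eps]$, with $\deg\delta=2$ and $\deg\eps=4$, and let
$\Lambda_m$ be its part of degree $m$. The \emph{elliptic genus}
$\varphi:\Omega\to\Lambda$ sends $g$ to the unique odd solution $x^{-1}+\cdots$ of
\begin{equation}\label{ode}
(g')^2=g^4-2\delta g^2+\eps .
\end{equation}
We have $\varphi(t_1)=\delta/3$ and $\varphi(t_2)=\delta^2/45-\eps/10$, so
$\varphi$ is onto. The $\Ah$-genus is the specialization $\delta=-1/8$, $\eps=0$.
Thus a homogeneous $\omega$ has $\Ah(\omega)=0$ exactly when
$\varphi(\omega)\in\eps\Lambda$.

\subsection{Pieces with isolated fixed points}

Suppose that $n\ge4$, and let $r=n-3$. For $a=(a_0,\dots,a_3)\in\Z^4$ and
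$m\in\Z$, put $a'=a+(m,-m,0,0)$. We call $(a,b,m)\in\Z^4\times\Z^r\times\Z$
\emph{admissible} if the following conditions hold.
\begin{enumerate}
\item $b_1=2q_1$ and $b_l=q_l$ for $l>1$, where the $q_l$ are distinct odd primes
dividing none of the differences $a_i-a_j$ with $i\ne j$.
\item $m$ is a positive multiple of $b_1\cdots b_r$.
\item $a_0\equiv a_1\not\equiv a_2\equiv a_3 \pmod 2$.
\item The entries of $a$ are distinct, and no three of them are congruent modulo
any prime. The same is true of $a'$.
\end{enumerate}
The next lemma is proved in the Appendix.

\begin{lemma}\label{dense}
A polynomial that vanishes on all admissible triples is zero.
\end{lemma}

For a list $w$ of numbers, let $P(w)$ be the sequence of power sums
$\sum_kw_k^{2j}$, $j\geq 1$. Let $W_i(a)=(a_j-a_i)_{j\ne i}$ be the weights at the
$i^{\mathrm{th}}$ fixed point of the linear action on $\C P^3$. For
$\alpha\in\cP_n$, define
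\[
A(a,P)=\sum_{i=0}^3\frac{\alpha\bigl(P+P(W_i(a))\bigr)}{\prod_{j\ne i}(a_j-a_i)} .
\]
This is a divided difference, so it is a polynomial in $a$ and $P$.

\begin{lemma}\label{projective}
For each admissible triple there is an even framed piece $D$ of dimension $2n$,
with eight fixed points, such that
\[
b_1\cdots b_r\,\lambda_D(\alpha)=A(a,P(b))-A(a',P(b)).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the unit sphere in $\C^r\oplus\mathbb{R}$, with coordinates $(z,t)$,
and let the circle act on $\C^r$ with weights $b$. Let $S_l\subset Z$ be the
$2$-sphere with coordinates $(z_l,t)$. The function $h=\sum z_l^{m/b_l}$ has
weight $m$. Put $Z_\pm=\{\pm t>0\}\cup\{h\ne0\}$. The open set $Z_0=Z_+\cup Z_-$
contains every $S_l$. Multiplication by $h$ glues the trivial line bundles of
weight $0$ on $Z_+$ and of weight $m$ on $Z_-$ into an equivariant line bundle
$K$ on $Z_0$. With $\C_k$ denoting the representation of weight $k$, put
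\[
K_0=K\otimes\C_{a_0},\quad K_1=K^{-1}\otimes\C_{a_1},\quad K_2=\C_{a_2},\quad
K_3=\C_{a_3}.
\]
Let $X\to Z_0$ be the projective bundle of $E=\bigoplus K_i$. It has dimension
$2n$. There are four fixed points over each pole. Their weights are $(W_i(a),b)$
over the north pole and $(W_i(a'),b)$ over the south pole, and the two poles have
opposite signs. At each fixed point exactly two of the $n$ weights are even, so
their sum is even.

We determine the points fixed by a subgroup $\Z_p$ of prime order. Over the
poles they lie on the coordinate lines of the fibers, by (4). There are other
such points only if $p$ divides some $b_l$, and they then lie over $S_l$. If
$p=q_l$, they form the four sections $\mathbb{P}(K_i)|_{S_l}$, by (1). If $p=2$,
they form the two $4$-manifolds
\[
V=\mathbb{P}(K_0\oplus K_1)|_{S_1},\qquad V'=\mathbb{P}(K_2\oplus K_3)|_{S_1}.
\]
Let $\Sigma$ be the union of all these lines and sections with $V$ and $V'$. The
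action is free outside $\Sigma$. The space $\Sigma$ is obtained from
$V\sqcup V'$ by attaching $2$-spheres at pairs of fixed points. It is a
$4$-dimensional complex, and $H^4(\Sigma;\Z)=H^4(V;\Z)\oplus H^4(V';\Z)$.

Since $Z_0$ is stably parallelizable, $TX$ is stably isomorphic to
$E\otimes\mathcal{O}(1)$. Let $\xi=c_1(\mathcal{O}(1))$ and $\eta=c_1(K)$. This
bundle has $c_1=4\xi$ and $p_1=4\xi^2+2\eta^2$. On $V$ and $V'$ we have
$\eta^2=0$. We also have $(\xi+\eta)(\xi-\eta)=0$ on $V$ and $\xi^2=0$ on $V'$.
Thus $TX|_\Sigma$ is a spin bundle with $p_1/2=0$. A spin bundle on a
$4$-dimensional complex is stably determined by $p_1/2$, so $TX|_\Sigma$ is stably
trivial. A trivialization extends to a neighborhood. Let $D$ be a sufficiently
small compact invariant neighborhood of $\Sigma$ with smooth boundary, each
component of which meets $\Sigma$. The formula for $\lambda_D$ follows from the
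list of weights.
\end{proof}

\begin{lemma}\label{elliptic}
Suppose that $\alpha\in\cP_n$ and that $\lambda_D(\alpha)=0$ for all the pieces
of Lemma \ref{projective}. Then $\alpha=\mu\circ\varphi$ for a linear form $\mu$
on $\Lambda$.
\end{lemma}

\begin{proof}
By Lemmas \ref{dense} and \ref{projective}, the polynomial $A(a,P(b))$ is
invariant under translation of $a$ in the direction $(1,-1,0,0)$. It is also
symmetric in $a$ and invariant under translation in the direction $(1,1,1,1)$. So
it does not depend on $a$. It changes sign under $a\mapsto-a$, and hence it is
zero.

Next, $\sum_i\prod_{j\ne i}(a_j-a_i)^{-1}=0$. By Taylor's formula, $A(a,P)$ is
therefore a combination of derivatives of $\alpha$ of positive order. These
involve only monomials $P_I$ with $|I|-\ell(I)\le n-2$. So they involve only the
variables $P_j$ with $j\le n/2-1\le r$. The first $r$ entries of $P(b)$ are
algebraically independent, and we conclude that $A(a,P)=0$ identically.

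Put $\chi(a)=\sum_i\prod_{j\ne i}g(a_j-a_i)\in\Omega[[a]]$. By (\ref{pairing}),
for every $h\in\Omega$,
\[
\langle\alpha,h\,\chi(a)\rangle=h(\partial/\partial P)A(a,P)\big|_{P=0}=0 .
\]
Thus $\alpha$ annihilates the ideal $\mathcal{J}$ generated by the coefficients of
$\chi(a)$. Now $-\chi(a)$ is the sum of the residues of $\prod_jg(y-a_j)$ at the
points $y=a_i$. Hence
\[
\chi(0,0,0,x)=-\operatorname{Res}_{y=0}\,g(y)^3g(y-x)-g(x)^3
=\tfrac12g''(x)+3t_1g(x)-g(x)^3 .
\]
Over $\Omega/\mathcal{J}$ we therefore have $g''=2g^3-2\delta_0g$, with
$\delta_0=3t_1$. It follows that $(g')^2-g^4+2\delta_0g^2$ is a constant $\eps_0$.
By uniqueness of the solution of (\ref{ode}), the projection
$\Omega\to\Omega/\mathcal{J}$ factors through $\varphi$.
\end{proof}

\subsection{Semifree pieces}

Let $R=\Q[\delta,G,G']$ be a polynomial ring, with $\deg G=1$ and $\deg G'=2$,
and let $\fm=(G,G')$. We embed $\Lambda$ in $R$ by putting
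\[
\eps=(G')^2-G^4+2\delta G^2\in\fm^2 .
\]
In the rest of this section $g$ denotes the solution of (\ref{ode}). An element
of $R$ has an \emph{expansion} in $\Lambda((u))$, obtained by substituting $g(u)$
for $G$ and $g'(u)$ for $G'$. Elements of $\Lambda$ have constant expansions.

\begin{lemma}\label{semifree}
Let $h\in\fm$ have degree $n$. There is a rational combination $D$ of framed
pieces of dimension $2n$ such that $\varphi(\Phi_D)$ is the expansion of $h$. If
$h\in\eps\Lambda$, the pieces can be chosen to be even.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivation of $R$ with $\partial\delta=0$, $\partial G=G'$
and $\partial G'=2G^3-2\delta G$. It corresponds to $d/du$. Define $T_j\in\fm$, of
degree $j+1$, by
\[
\sum_{j\ge0}T_jy^j=\frac{1}{y\,g(y)}\,e^{y\partial}G .
\]

Let $F_j\subset(\C P^1)^{j+1}$ be the zero set of a transverse section of
$K=\mathcal{O}(1,\dots,1)$. Then $TF_j\oplus K$ is stably trivial, and
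$\int_{F_j}c_1(K)^j=(j+1)!$. The disc bundle of $K|_{F_j}$, with the action of
weight one, is a framed piece. For this piece $\varphi(\Phi_D)$ is the expansion
of $(j+1)!\,T_j$. The disc bundle of the sum of $k$ such line bundles, over a
product of manifolds $F_j$, gives in the same way a nonzero multiple of any
monomial $T_{j_1}\cdots T_{j_k}$. This piece is even when $k$ is even.

It remains to show that these monomials span $\fm$. Put $\sigma^2=2\delta$.
Modulo $\fm^2$ we have $1/g(y)\equiv\sigma^{-1}\sin\sigma y$, and on $\fm/\fm^2$ we
have $\partial^2=-\sigma^2$. So, modulo $\fm^2$,
\[
\sum T_jy^j\equiv\frac{\sin\sigma y}{\sigma y}
\Bigl(G\cos\sigma y+G'\,\frac{\sin\sigma y}{\sigma}\Bigr)
=G\,\frac{\sin2\sigma y}{2\sigma y}+G'\,\frac{1-\cos2\sigma y}{2\sigma^2y}.
\]
Thus $T_{2i}$ and $T_{2i+1}$ are congruent to nonzero multiples of $\delta^iG$
and $\delta^iG'$. These elements form a basis of $\fm/\fm^2$ over $\Q$.
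Consequently the products of $k$ of the $T_j$ span $\fm^k/\fm^{k+1}$. In each
degree $\fm^k$ vanishes for large $k$, so the monomials span $\fm$.

The involution $(G,G')\mapsto(-G,-G')$ fixes $\Lambda$ and changes the sign of
each $T_j$. An element of $\eps\Lambda$ is therefore a combination of monomials
with an even number of factors.
\end{proof}

We extend a linear form $\mu$ on $\Lambda$ that vanishes in high degrees to the
expansions of elements of $R$, by summing its values on the coefficients. The
following lemma is needed only when $B$ is not almost spin. It is proved in the
Appendix.

\begin{lemma}\label{degree}
Suppose that $\mu\circ\varphi\in\cP_n$ and that $\mu$ annihilates the expansion of
every element of $\fm$ of degree $n$. Then $\mu$ vanishes on $\Lambda_m$ for all
$m>n$.
\end{lemma}

\begin{theorem}\label{represent}
Let $\omega\in\Omega_{2n}$, where $n>0$. Then $\omega$ is represented by a
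rational combination of framed pieces. If $\Ah(\omega)=0$, the pieces can be
chosen to be even.
\end{theorem}

\begin{proof}
We may assume that $n$ is even, since otherwise $\omega=0$. The space $\cP_n$ is
finite-dimensional. So it suffices to take $\alpha\in\cP_n$ with
$\lambda_D(\alpha)=0$ for all pieces $D$ of the stated kind, and to show that
$\langle\alpha,\omega\rangle=0$. We have $\alpha=\mu\circ\varphi$. For $n\ge4$
this is Lemma \ref{elliptic}. For $n=2$ it holds because $\cP_2$ is spanned by
$1$ and $P_1$.

Suppose that $\Ah(\omega)=0$, so that $\varphi(\omega)\in\eps\Lambda$. Lemma
\ref{semifree} gives a combination $D$ of even pieces with
$\varphi(\Phi_D)=\varphi(\omega)$. Then
\[
\langle\alpha,\omega\rangle=\mu(\varphi(\omega))=\lambda_D(\alpha)=0 .
\]

Now allow all pieces. By Lemma \ref{semifree}, the form $\mu$ annihilates the
expansions of the elements of $\fm$ of degree $n$. In particular it vanishes on
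$\eps\Lambda_{n-4}$, and by Lemma \ref{degree} it vanishes in degrees greater than
$n$. The element $\delta^{n/2-1}(G^2+G')\in\fm$ has expansion
$\delta^{n/2}+O(u^2)$. Hence $\mu(\delta^{n/2})=0$, and $\mu$ vanishes on
$\Lambda_n$.
\end{proof}

\section{The Realization Theorem}\label{mainSection}

\begin{theorem}[Realization Theorem]\label{main}
Let $B\to BSO$ be a fibration with $B$ connected, and let
$\beta\in\Omega_d(B)$, where $d\ge4$. A positive multiple of $\beta$ is
represented by a closed connected $B$-manifold that has an effective circle
action with a fixed point if and only if $\ob(\beta)=0$.
\end{theorem}

\begin{proof}[Proof of necessity]
For spin manifolds this is the theorem of Browder and Hsiang, and we follow their
method. Let $M$ be a manifold as in the statement. Its orbits are
null-homotopic. By \cite{BH}, the map $H_*(M)\to H_*(B\pi)$ then factors through
$H_*(M/S^1)$. The orbit space has dimension $d-1$, so $\kappa_*\beta=0$.

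Suppose that $B$ is almost spin, and let $a\in H^k(B\pi)$. Its pullback to $M$
comes from $M/S^1$. If $k$ is even, we multiply $M$ by a circle with trivial
action and multiply the class by the generator of $H^1(S^1)$. So we may assume
that $k$ is odd. A nonzero multiple of the class is then pulled back from $S^k$
by an invariant smooth map. A regular fiber $Z$ is invariant and has an
equivariantly trivial normal bundle. The number
$\langle\Ah(M)\kappa^*a,[M]\rangle$ is a multiple of $\Ah(Z)$.

No component of $Z$ is fixed pointwise, for then the action on $M$ would be
trivial. The class $w_2(Z)$ vanishes on $\pi_2$, so each component has a spin
universal cover. For such manifolds the equivariant elliptic genus is constant in
$u$ \cite{Wie3}. Its specialization to $\Ah$ is given by the fixed point formula
with $g(x)=1/(2\sinh(x/2))$, and it tends to zero as $u\to\infty$. Hence
$\Ah(Z)=0$.
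\end{proof}

\begin{proof}[Proof of sufficiency]
We work with rational combinations of manifolds, and we multiply by a common
positive integer whenever an actual manifold or bordism is needed.

\emph{Step 1: the space $C$.} If $B$ is not almost spin, let
$C=BSO\times B\pi$. If $B$ is almost spin, then $w_2=\kappa^*w$ for some
$w\in H^2(B\pi;\Z_2)$, and we let $C$ be the homotopy fiber of
$w_2+w:BSO\times B\pi\to K(\Z_2,2)$. In both cases $B\to BSO\times B\pi$ lifts to
a map $B\to C$ that is bijective on $\pi_1$ and surjective on $\pi_2$. We replace
this map by a fibration. Its fiber is simply connected, so Theorem
\ref{transfer} applies.

The product of a $C$-manifold with a spin manifold is a $C$-manifold. If $B$ is
not almost spin, the second factor need only be oriented. In both cases
\[
H_*(C)=\Omega\otimes H_*(B\pi)
\]
as a module over $\Omega$. Let $\mathcal{I}\subset\Omega$ be the graded ideal of
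classes with $\Ah=0$ if $B$ is almost spin, and the ideal of classes of positive
degree otherwise. Let $c\in H_d(C)$ be the image of $\beta$. The hypothesis
$\ob(\beta)=0$ says that $c\in\mathcal{I}\otimes H_*(B\pi)$.

\emph{Step 2: decomposition of $c$.} Let $J\subset H_*(C)$ and
$H\subset H_*(B\pi)$ be the images of $H_*(B)$. The components of the image of
$y\in H_k(B)$ in $H_*(C)$ are the classes $\kappa_*(P_I\cap y)$. Hence
$J\subset\Omega\otimes H$. Moreover, this image is $1\otimes\kappa_*y$ plus terms
involving elements of $H$ of degree less than $k$. Induction on $k$ gives
$\Omega\otimes H=\Omega\cdot J$. Therefore
\[
c\in\mathcal{I}\otimes H=\mathcal{I}\cdot\Omega\cdot J=\mathcal{I}\cdot J .
\]
We can thus write $c=\sum_i[Y_i]\cdot\omega_i$, with closed $B$-manifolds $Y_i$
and homogeneous classes $\omega_i\in\mathcal{I}$.

\emph{Step 3: the singular part.} By Theorem \ref{represent}, each $\omega_i$ is
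represented by a combination $D_i$ of framed pieces, which are even if $B$ is
almost spin. Let $W_i$ and $v_i$ be as in Proposition \ref{closing}. Put
\[
D=\bigsqcup_i Y_i\times D_i,\qquad W=\bigsqcup_i Y_i\times W_i,
\]
with the trivial action on the $Y_i$. The framings of the $D_i$ make $D$ a
$B$-manifold, and they make the orbit space of its free part an
$\cN_B$-manifold. The manifold $W/S^1$ is an $\cN_C$-manifold with boundary
$\partial D/S^1$. The closed $C$-manifold $D\cup-W$ represents $c$.

Consider the class
\[
v=[W/S^1]=\sum_iY_i\times v_i\in H_{d-1}(\cN_C,\cN_B).
\]
Multiplication by $Y_i$ commutes with $\psi$, by the description of $\psi$ in
terms of double covers. Hence $(\psi-2)\psi v=0$. The operator $\psi$ is
invertible on this group, so $v$ has level one. Since $D$ is a $B$-manifold, the
class $\tau v=[W,\partial D]$ is, up to sign, the image of $c$ in $H_d(C,B)$.
This image is zero because $c$ comes from $H_d(B)$. Theorem \ref{transfer} now
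gives $v=0$.

\emph{Step 4: the free part.} It follows that $\partial D/S^1$ bounds an
$\cN_B$-manifold. So $\partial D$ bounds a $B$-manifold $W'$ with a free action,
and $M_1=D\cup-W'$ is a closed $B$-manifold with a circle action. In $H_d(C)$ its
class differs from $c$ by the class of $W\cup-W'$. The map from this last
manifold to $C$ factors through its orbit space, so its class is zero. Therefore
\[
\beta-[M_1]\in\ker\bigl(H_d(B)\to H_d(C)\bigr)=\partial H_{d+1}(C,B).
\]
By Theorem \ref{transfer}, $H_{d+1}(C,B)=\tau H_d(\cN_C,\cN_B)$. Hence
$\beta-[M_1]$ lies in $\tau H_{d-1}(\cN_B)$. It is the class of a closed
$B$-manifold $M_2$ with a free action.

\emph{Step 5: connectedness.} Let the circle act on
$S^d\subset\C^2\oplus\mathbb{R}^{d-3}$ with weights $(1,1)$. This action has fixed
points. With the standard stable framing, the sphere is a null-bordant
$B$-manifold, and the orbit space of its free part maps to $\cN_0^{\ev}$ and hence
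to $\cN_B$. Put $M=M_1\sqcup M_2\sqcup S^d$. Every component of $M$ contains free
orbits, and the orbit space of the free part is an $\cN_B$-manifold. The space
$\cN_B$ is connected because the fiber of $B\to C$ is simply connected. So the
$\cN_B$-structure extends over $1$-handles joining different components of this
orbit space. The corresponding equivariant surgeries make $M$ connected. They
change neither its $B$-bordism class nor its fixed set.
\end{proof}

\begin{remark}
Suppose that $B$ is simply connected, that $d=4k\ge8$, and that the elliptic
genus of $\beta$ vanishes. Then the Killing field can be chosen to have isolated
zeros, as in \cite{PR}. Indeed, $c=[\mathrm{pt}]\cdot\omega$ with
$\varphi(\omega)=0$. By Lemma \ref{elliptic} and duality, $\omega$ is represented
by the pieces of Lemma \ref{projective} alone. In Step 5 we use the weights
$(1,\dots,1)$.
\end{remark}

\begin{remark}
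The theorem concerns multiples of bordism classes. It does not produce an action
on a given manifold. The manifolds we construct generally have more cohomology
and a larger fundamental group than $B$.
\end{remark}

\section{Examples}\label{ExampleSection}

\subsection{All vanishing theorems}

\begin{corollary}
Let $\theta\in H^d(B)$, where $d\ge4$. Suppose that $\langle\theta,[M]\rangle=0$
for every closed connected $B$-manifold $M$ that has an effective circle action
with a fixed point. If $B$ is almost spin, then $\theta$ is the $d$-dimensional
part of $\Ah\cdot\kappa^*a$ for some $a\in H^*(B\pi)$. Otherwise
$\theta=\kappa^*a$ for some $a\in H^d(B\pi)$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the linear form $\theta$ vanishes on the kernel of $\ob$.
So it factors through $\ob$.
\end{proof}

For example, let $B$ be simply connected and spin, and let $E$ be a virtual
bundle on $B$. Suppose that the Dirac operator twisted by $E$ has index zero on
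all connected $d$-dimensional $B$-manifolds with a nontrivial circle action. Then
on all closed $d$-dimensional $B$-manifolds this index is a fixed multiple of the
untwisted index.

\subsection{Normal maps}

Taking $B=N$ and $\beta=[N]$ in Theorem \ref{main}, we obtain the following.

\begin{corollary}\label{normal}
Let $N$ be a closed connected manifold of dimension $d\ge4$, with fundamental
group $\pi$. The following conditions are equivalent.
\begin{enumerate}
\item There is a normal map $M\to N$ of positive degree, where $M$ is closed and
connected and has an effective circle action with a fixed point.
\item Either the universal cover of $N$ is spin and $\kappa_*(\Ah(N)\cap[N])=0$,
or it is not spin and $\kappa_*[N]=0$.
\end{enumerate}
\end{corollary}

The manifold $S^1\times K3$ fails these conditions. Its connected sum with the
nontrivial $S^3$-bundle over $S^2$ satisfies them.

Every homotopy $\C P^n$ with $n\ge2$ satisfies them, whatever its Pontryagin
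classes are. Indeed, it is not spin when $n$ is even, and its $\Ah$-genus is zero
when $n$ is odd. Petrie's conjecture \cite{Pet} asserts that such a manifold has
standard Pontryagin classes if it has a nontrivial circle action. By Corollary
\ref{normal}, the conjecture cannot follow from any vanishing theorem whose
hypotheses pull back under normal maps.

\subsection{Highly connected structures}

Let $B$ be the $(4j-1)$-connected cover of $BSO$. Then
$H_*(B)=\Q[t_j,t_{j+1},\dots]$. Write $\log(x/\sinh x)=\sum s_ix^{2i}$. Each $s_i$
is a nonzero multiple of a nonzero Bernoulli number. The identity
$\cosh x=\sinh 2x/(2\sinh x)$ gives
\begin{equation}\label{coth}
\log(x\coth x)=\sum(2-4^i)s_ix^{2i}.
\end{equation}
Thus $t_i$ has $\Ah$-genus $4^{-i}s_i$ and signature $(2-4^i)s_i$. The class
\[
\beta_j=s_{2j}\,t_j^2-s_j^2\,t_{2j}\in\Omega_{8j}(B)
\]
has $\Ah(\beta_j)=0$, and its signature is nonzero. So for every $j$ there is a
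connected circle manifold of dimension $8j$, with nonzero signature, whose
tangent bundle is stably trivial over the $(4j-1)$-skeleton. For $j=1$ and $j=2$
one may take the quaternionic and Cayley projective planes.

On string bordism the Witten genus sends $t_i$ to $4^{-i}s_iE_{2i}$, where
$E_{2i}$ is the normalized Eisenstein series \cite{HBJ}. It sends $\beta_3$ to a
nonzero multiple of $E_6^2-E_{12}\ne0$. In particular, the hypotheses on $b_2$ in
\cite{Liu} and \cite{Wie1} cannot be dropped; compare the question of Liu
recalled in \cite{Wie2}.

\subsection{Free actions}

\begin{corollary}
Let $N$ be a closed connected manifold. There is a normal map of positive degree
from a principal circle bundle to $N$, under which the fibers are null-homotopic,
if and only if $\kappa_*(P_I(N)\cap[N])=0$ for all $I$, including the empty one.
\end{corollary}

\begin{proof}
Given such a map, both the stable tangent bundle of the source and its map to
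$B\pi$ come from the base. The base has smaller dimension, so the classes vanish.
Conversely, their vanishing means that $c=0$ in Step 1 above, with $B=N$. Step 4
then applies with $M_1$ empty. The fibers of $M_2$ map to loops in a simply
connected fiber of $B\to C$, so they are null-homotopic.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \protect\ref{dense}}

\begin{proof}
We choose $a_0,\dots,a_3,b_1,\dots,b_r,m$ in this order, and we show that there
are infinitely many choices at each stage. The lemma then follows by applying the
one-variable case repeatedly.

Let $a_0$ be arbitrary, and let $a_1\ne a_0$ have the same parity. Choose $a_2$
incongruent to $a_0$ modulo every prime dividing $a_0-a_1$. For each prime $p$
dividing a difference of two of $a_0,a_1,a_2$, exactly one residue class modulo
$p$ contains two of them. Choose $a_3$ outside all of these classes. The Chinese
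remainder theorem leaves infinitely many choices for $a_2$ and for $a_3$. We
discard finitely many of them to make the entries distinct and to ensure that
\[
m_0=(a_2-a_3)(a_0+a_1-2a_2)(a_0+a_1-2a_3)\ne0 .
\]
Then $a$ satisfies (3) and (4). There are infinitely many choices for each $q_l$.

Let $m$ be any large positive multiple of $m_0b_1\cdots b_r$. The entries of $a'$
are then distinct. Suppose that three of them are congruent modulo a prime $p$.
Since $a'_0+a'_1=a_0+a_1$, the prime $p$ divides $m_0$. Hence $p$ divides $m$, and
$a'\equiv a\pmod p$. This contradicts the choice of $a$.
\end{proof}

\subsection{Proof of Lemma \protect\ref{degree}}

\begin{proof}
Suppose that the largest degree in which $\mu$ is nonzero is $m=n+2j$, with
$j\ge1$. A monomial $P_I\in\cP_n$ has $|I|\le2n-2$, because $\ell(I)\le|I|/2$.
Since $\varphi$ is onto, it follows that $m\le 2n-2$. Thus $k=n/2-j$ is at least
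$1$, and $m=4j+2k$.

Put $q=G^2+G'-\delta$. We have $q\,(G^2-G'-\delta)=\delta^2-\eps$, and the second
factor has expansion $2u^{-2}+O(1)$. So $q$ has expansion
$\frac12(\delta^2-\eps)u^2+O(u^4)$. For $h\in\Lambda_{n-2j-4}$, the element
$\eps hq^j$ lies in $\fm$ and has degree $n$. The leading coefficient of its
expansion has degree $m$, and the other coefficients have larger degree. Hence
$\mu$ vanishes on $\eps(\delta^2-\eps)^j\Lambda_{n-2j-4}$. Setting $\delta=1$
identifies $\Lambda_m$ with the polynomials in $\eps$ of degree at most $m/4$. We
see that $\mu|_{\Lambda_m}$ is induced by a nonzero linear form on the algebra
\[
S=\Q[\eps]/\bigl(\eps(1-\eps)^j\bigr),\qquad \dim S=j+1 .
\]

Write $t_i$ for $\varphi(t_i)$. If $|I|=m$ and $\ell(I)\le2j$, then
$P_I\notin\cP_n$, and (\ref{pairing}) gives $\mu(t_I)=0$. The elements $t_1^2$ and
$t_2$ span $\Lambda_4$, so $\Lambda_{4j-4}$ is spanned by monomials in $t_1$ and
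$t_2$ of length at most $2j-2$. Thus $\mu$ vanishes on $t_kt_2\Lambda_{4j-4}$ and
on $t_{k+2}\Lambda_{4j-4}$. The image $U\subset S$ of $\Lambda_{4j-4}$ is the
hyperplane of polynomials of degree less than $j$.

At $\eps=1$ we have $g=\coth x$. At $\eps=0$ the function $xg(x)$ is
$x/\sinh x$, up to a complex rescaling of $x$. By (\ref{coth}), each $t_i$ is
nonzero at both points and so is a unit of $S$. The two hyperplanes $t_kt_2U$ and
$t_{k+2}U$ lie in the kernel of one nonzero form, and therefore they coincide.
Hence $\zeta=t_kt_2/t_{k+2}$ satisfies $\zeta U=U$. In particular $\zeta$ is a
polynomial of some degree $e<j$. If $e>0$, then $\eps^{j-e}\in U$ but
$\zeta\eps^{j-e}\notin U$. So $\zeta$ is constant. But $\zeta$ is unchanged when
$x$ is rescaled, and (\ref{coth}) gives
\[
\frac{\zeta(1)}{\zeta(0)}=\frac{(2-4^k)(2-4^2)}{2-4^{k+2}}<0 .
\]
This is a contradiction.
\end{proof}

\end{document}
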